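# The multivariate martingale CLT of Anastasiou, Balasubramanian and Erdogdu, without Stein's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastasiou, Balasubramanian and Erdogdu proved a non-asymptotic central limit theorem for vector-valued martingales by combining Lindeberg's method with Stein's method. We give a self-contained proof of about one page that uses no Stein equation. Each Lindeberg step is estimated twice by Taylor's formula, and the two estimates are squared and added. The hypotheses are no stronger than the original ones, and the constant $\frac{3\pi}{8}\sqrt d$ becomes $\frac{\sqrt5}{2}$.

## 1. Introduction

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\lambda(A)$ for the smallest eigenvalue of a symmetric matrix $A$. The Lipschitz constants of $h$ and $\nabla h$ are $M_1(h)$ and $M_2(h)$. Throughout, $Z\sim N(0,I_d)$.

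Let $X_1,\dots,X_n$ be square-integrable martingale differences in $\mathbb R^d$ for a filtration $\mathcal F_0,\dots,\mathcal F_n$. Put
$$
S_k=\sum_{i=1}^kX_i,\qquad V_k=\mathbb E[X_kX_k^\top\mid\mathcal F_{k-1}],\qquad P_k=\sum_{i=k}^nV_i,\qquad \Sigma=\operatorname{Var}(S_n),
$$
with $S_0=0$ and $P_{n+1}=0$. The main theorem of [1], from which its results on stochastic gradient descent (SGD) are derived, is the following.

**Theorem A** ([1, Theorem 1]). *Suppose that $P_1=\Sigma$ almost surely and that $\Sigma$ is invertible. For every twice differentiable $h:\mathbb R^d\to\mathbb R$,*
$$
\big|\mathbb Eh(\Sigma^{-1/2}S_n)-\mathbb Eh(Z)\big|\le \frac{3\pi}{8}\sqrt d\,M_2(h)\sum_{k=1}^n\mathbb E\Big[\|\Sigma^{1/2}P_k^{-1}\Sigma^{1/2}\|^{1/2}\,|\Sigma^{-1/2}X_k|^3\Big].\tag{1}
$$

The statement has content only when $M_2(h)<\infty$. If $P_k$ is singular, the operator norm in (1) is read as $+\infty$.

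We prove a slightly stronger statement.

**Theorem 1.** *Suppose that $P_1=\Sigma$ almost surely. For every $h:\mathbb R^d\to\mathbb R$ with Lipschitz gradient,*
$$
\big|\mathbb Eh(S_n)-\mathbb Eh(\Sigma^{1/2}Z)\big|\le\frac{\sqrt5}{2}\,M_2(h)\sum_{k=1}^n\mathbb E\,\frac{|X_k|^3}{\sqrt{\operatorname{tr}V_k+\lambda(P_{k+1})}},\tag{2}
$$
*where $0/0=0$. Consequently, if $\Sigma$ is invertible, then (1) holds with $\frac{\sqrt5}{2}$ in place of $\frac{3\pi}{8}\sqrt d$.*

Since $\frac{\sqrt5}{2}<1.12<1.17<\frac{3\pi}{8}$, this contains Theorem A in every dimension.

### Previous proofs

The proof in [1] extends Röllin's one-dimensional argument [10], which treats each term of Lindeberg's telescoping sum with a Stein equation. It is the simplest previous proof of Theorem A that I know. The later multivariate martingale bounds of Srikant [12], Wu, Wei and Rinaldo [13], and Rubtsov et al. [11] concern other distances and also use Stein equations. Fang, Koike and Su [6] obtain $p$-Wasserstein bounds from the telescoping sum, an Ornstein–Uhlenbeck interpolation and a Hermite-type series.

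There are also arguments that use only Lindeberg's method, but they do not give (1).

- Belloni and Oliveira [3] require bounded third derivatives of $h$.
- In dimension one, Dedecker, Merlevède and Rio [5] and Guo [7] obtain the third derivative from the Gaussian part of the telescoping sum. This puts $P_{k+1}$, rather than $P_k$, in the denominator. But $P_{k+1}$ can be arbitrarily small compared with $P_k$, and $P_{n+1}=0$. Accordingly, the corresponding bound in [7, §3.1] has an extra smoothing parameter and an additive error.

### What is new

The new point is that plain Lindeberg replacement already gives all of Theorem A, including its constant. Let $D$ be the conditional error of step $k$, let $m=\mathbb E[|X_k|^3\mid\mathcal F_{k-1}]$, and let $M_2(h)=1$. Taylor's formula at orders one and two gives
$$
\sqrt{\operatorname{tr}V_k}\;D\le m\qquad\text{and}\qquad\sqrt{\lambda(P_{k+1})}\;D\le m/2 .
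$$
Neither estimate suffices alone. The sum of their squares does, because $\operatorname{tr}V_k+\lambda(P_{k+1})\ge\lambda(P_k)$.

The ingredients are classical. The telescoping sum and the predictability of $P_{k+1}$ are used as in [4, 10], and Gaussian smoothing is used as in [5, 7]. Taylor remainders of two orders are combined in [7] to weaken moment assumptions. A related distinction between increments that are small and large relative to $P_k$ appears in [6].

## 2. The proof

A function with Lipschitz gradient grows at most quadratically. This justifies the integrability claims and the differentiations under Gaussian integrals below.

**Lemma 2.** *Let $M_2(h)\le1$, let $Q$ be positive semidefinite, and put $g(x)=\mathbb Eh(x+Q^{1/2}Z)$. Let $X$ have mean zero and covariance $V$, and let $Y\sim N(0,V)$. Then*
$$
\sqrt{\operatorname{tr}V+\lambda(Q)}\;\big|\mathbb Eg(X)-\mathbb Eg(Y)\big|\le\frac{\sqrt5}{2}\,\mathbb E|X|^3 .
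$$

*Proof.* Write
$$
D=|\mathbb Eg(X)-\mathbb Eg(Y)|,\qquad s=\sqrt{\operatorname{tr}V},\qquad q=\lambda(Q),\qquad m=\mathbb E|X|^3 .
$$
Then $\mathbb E|X|^2=\mathbb E|Y|^2=s^2$, and $s^3\le m$ by Jensen's inequality. Since $X$ and $Y$ have the same mean and covariance, subtracting a polynomial of degree at most two from $g$ does not change $D$.

*First estimate.* The function $g$ is an average of translates of $h$, so $M_2(g)\le1$. Hence $g(x)$ differs from its linear Taylor polynomial at $0$ by at most $|x|^2/2$. This gives $D\le s^2$, and so
$$
sD\le m.\tag{3}
$$

*Second estimate.* We claim that
$$
\sqrt q\,D\le m/2.\tag{4}
$$
We may assume $q>0$. Then $g$ is the convolution of $h$ with a Gaussian density, so it is smooth. Differentiating the density along a vector $v$ gives
$$
\partial_vg(x)=\mathbb E\big[h(x+Q^{1/2}Z)\,\langle Q^{-1/2}v,Z\rangle\big].
$$
This is again an average of translates of $h$, now with signed weights. Therefore
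$$
M_2(\partial_vg)\le\mathbb E|\langle Q^{-1/2}v,Z\rangle|\le\frac{|v|}{\sqrt q},
\qquad\text{and hence}\qquad
|\partial_v^3g|\le\frac{|v|^3}{\sqrt q}.
$$
So $g(x)$ differs from its quadratic Taylor polynomial at $0$ by at most $|x|^3/(6\sqrt q)$, and
$$
\sqrt q\,D\le\tfrac16\big(m+\mathbb E|Y|^3\big).
$$
Since $\mathbb EY_i^4=3V_{ii}^2$, two applications of the Cauchy–Schwarz inequality give
$$
\mathbb E|Y|^4=\sum_{i,j}\mathbb EY_i^2Y_j^2\le3s^4,\qquad \mathbb E|Y|^3\le(s^2\cdot3s^4)^{1/2}\le2m .
$$
This proves (4).

Squaring (3) and (4) and adding them gives $(s^2+q)D^2\le\frac54m^2$. ∎

**Proof of Theorem 1.** If $h$ is affine, the left side of (2) is zero. Otherwise, scale $h$ so that $M_2(h)=1$. Define
$$
u(x,Q)=\mathbb Eh(x+Q^{1/2}Z),\qquad U_k=u(S_k,P_{k+1})\quad(0\le k\le n).
$$
The function $u$ is continuous and the $U_k$ are integrable. The endpoints are $U_0=\mathbb Eh(\Sigma^{1/2}Z)$ and $U_n=h(S_n)$.

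By hypothesis, $P_{k+1}=\Sigma-V_1-\dots-V_k$ almost surely. Conditioning on $\mathcal F_{k-1}$ therefore fixes $S_{k-1}$, $V_k$ and $P_{k+1}$. Apply Lemma 2 to the function $h(S_{k-1}+\cdot)$, the matrix $Q=P_{k+1}$, and a vector $X$ having the conditional law of $X_k$. Then
$$
\mathbb Eg(X)=\mathbb E[U_k\mid\mathcal F_{k-1}],\qquad \mathbb Eg(Y)=u(S_{k-1},V_k+P_{k+1})=U_{k-1},
$$
where the second identity holds because covariances of independent Gaussian vectors add. Thus
$$
\big|\mathbb E[U_k\mid\mathcal F_{k-1}]-U_{k-1}\big|\le\frac{\sqrt5}{2}\,\frac{\mathbb E[|X_k|^3\mid\mathcal F_{k-1}]}{\sqrt{\operatorname{tr}V_k+\lambda(P_{k+1})}} .
$$
Where the denominator vanishes, $X_k=0$ almost surely and both sides are zero. Taking expectations and summing over $k$ proves (2).

To deduce (1), evaluate the quadratic form of $P_k=V_k+P_{k+1}$ at a unit eigenvector for $\lambda(P_{k+1})$. This gives
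$$
\lambda(P_k)\le\operatorname{tr}V_k+\lambda(P_{k+1}).\tag{5}
$$
So the $k$th summand in (2) is at most $\mathbb E\big[\|P_k^{-1}\|^{1/2}|X_k|^3\big]$. Now apply this bound to the martingale differences $\Sigma^{-1/2}X_k$. For them, $\Sigma$ becomes $I_d$ and $P_k^{-1}$ becomes $\Sigma^{1/2}P_k^{-1}\Sigma^{1/2}$. The result is (1) with constant $\frac{\sqrt5}{2}$. ∎

## 3. Comparison with the original proof

Both proofs use a telescoping sum, two Taylor expansions and one differentiation of the Gaussian density. The proof in [1] also needs four steps that are absent here:

1. solving the multivariate Stein equation by means of the Ornstein–Uhlenbeck semigroup;
2. proving that the solution has a Lipschitz Hessian, through a singular time integral and a bound on a ratio of Gamma functions;
3. introducing, for each $k$, a random Stein solution that depends on $S_{k-1}$ and $P_k$;
4. applying Stein's identity conditionally, to cancel the contribution of $P_{k+1}$.

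Their purpose is to obtain a third-derivative bound in terms of $P_k$. Here they are replaced by the two-line estimate (3), the Gaussian fourth moment, and inequality (5). The proof needs no interpolation, truncation or extra smoothing parameter, and it quotes no result on normal approximation.

The stronger conclusion is a by-product. The factor $\sqrt d$ could also be removed from the proof in [1], by using $\mathbb E|\langle a,Z\rangle|\le|a|$ in step 2. A further gain is that (2) can be finite when $P_k$ is singular, for example when $V_n$ has rank one and $d\ge2$.

## 4. Consequences

Nothing in this section is needed for Theorem 1.

### 4.1. The rate under ellipticity

Corollary 2 of [1] gives the rate $d^2/\sqrt n$, assuming upper and lower bounds on $V_k$. Theorem 1 gives $d^{3/2}/\sqrt n$ from the lower bound alone.

**Corollary 3.** *Suppose that $P_1=\Sigma$ and $V_k\succeq\alpha I_d$ almost surely, where $\alpha>0$, and that $\mathbb E|X_k|^3\le\gamma d^{3/2}$ for all $k$. Then, for $h$ with Lipschitz gradient,*
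$$
\big|\mathbb Eh(\Sigma^{-1/2}S_n)-\mathbb Eh(Z)\big|\le\frac{\sqrt5\,\gamma}{\alpha^{3/2}}\,M_2(h)\,\frac{d^{3/2}}{\sqrt n}.
$$

*Proof.* Apply (2) to $x\mapsto h(\Sigma^{-1/2}x)$, whose gradient has Lipschitz constant at most $M_2(h)/(n\alpha)$. Then use (5), the bound $\lambda(P_k)\ge(n-k+1)\alpha$, and $\sum_{j\le n}j^{-1/2}\le2\sqrt n$. ∎

This order is optimal, even for independent summands. Let $\xi$ equal $2$ with probability $\frac15$ and $-\frac12$ with probability $\frac45$. Let $e$ be an independent, uniformly chosen standard basis vector, and let the $X_k$ be independent copies of $\sqrt d\,\xi e$. Then $V_k=I_d$, and we may take $\alpha=1$ and $\gamma=\frac{17}{10}$.

Take $h(x)=\sum_i\sin x_i$, so that $M_2(h)=1$ and $\mathbb Eh(Z)=0$. Each coordinate $W$ of $X_1$ is bounded, with mean $0$, variance $1$ and third moment $\frac32\sqrt d$. For fixed $d$ and $n\to\infty$,
$$
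\mathbb Eh(S_n/\sqrt n)=d\operatorname{Im}\big[(\mathbb Ee^{iW/\sqrt n})^n\big]
=d\operatorname{Im}\exp\Big(-\frac12-\frac i4\sqrt{\frac dn}+O(n^{-1})\Big)
\sim-\frac{e^{-1/2}}{4}\,\frac{d^{3/2}}{\sqrt n}.
$$

### 4.2. Averaged SGD

Theorems 4 and 6 of [1] apply Theorem A to SGD. I do not claim them as printed, because their statements need correction. Both put the absolute value inside the expectation, although no coupling is specified and the proofs bound only a difference of expectations. Theorem 6 also multiplies the averaged error by a matrix of order $t^{-1/2}$, whereas the CLT scale is $t^{1/2}$.

For completeness, here is a version with a full proof. It covers both linear systems ($L_H=0$) and smooth strongly convex objectives. The reduction to a martingale is the standard one of [9, 2], and I claim no novelty for it. See [6] for sharper remainder estimates.

Let $f$ have an $L_H$-Lipschitz Hessian with $\mu I_d\preceq\nabla^2f\preceq LI_d$, where $\mu>0$. Let $\theta^*$ be its minimizer and $H=\nabla^2f(\theta^*)$. Starting from a square-integrable, $\mathcal F_0$-measurable $\theta_0$, set
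$$
\theta_k=\theta_{k-1}-\eta_k\big(\nabla f(\theta_{k-1})+\zeta_k\big),\qquad \eta_k=\eta k^{-c},\quad\eta>0,\quad0<c<1 .
$$
Assume that the $\zeta_k$ are martingale differences with a fixed conditional covariance $V\succ0$, and that $\mathbb E|H^{-1}\zeta_k|^3\le\kappa$. Put
$$
\Delta_k=\theta_k-\theta^*,\qquad\bar\Delta_t=\frac1t\sum_{k=0}^{t-1}\Delta_k,\qquad\Gamma=H^{-1}VH^{-1}.
$$

**Corollary 4.** *The constant $B=\sup_{k\ge1}\mathbb E|\Delta_{k-1}|^2/\eta_k$ is finite. If $h$ and $\nabla h$ are Lipschitz, then for all $t\ge1$,*
$$
\big|\mathbb Eh(\sqrt t\,\bar\Delta_t)-\mathbb Eh(\Gamma^{1/2}Z)\big|
\le\frac{\sqrt5\,\kappa M_2(h)}{\sqrt{\lambda(\Gamma)\,t}}
+\frac{M_1(h)}{\mu\sqrt t}\Big(3\sqrt{B/\eta_t}+\frac{L_HB}{2}\sum_{k=1}^t\eta_k\Big).
$$

*Proof.* Each $a_k=\mathbb E|\Delta_k|^2$ is finite, because $\nabla f$ is Lipschitz. For all large $k$ we have $\eta_k\le1/L$ and $\eta_{k+1}\ge\eta_k(1-\mu\eta_k/2)$. For such $k$, the map $\theta\mapsto\theta-\eta_k\nabla f(\theta)$ fixes $\theta^*$ and is $(1-\mu\eta_k)$-Lipschitz. Hence
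$$
a_k\le(1-\mu\eta_k)a_{k-1}+\eta_k^2\operatorname{tr}V .
$$
For any $b\ge2\operatorname{tr}V/\mu$, the bound $a_{k-1}\le b\eta_k$ then implies $a_k\le b\eta_{k+1}$. Induction with $b$ large enough gives $B<\infty$.

Write $\nabla f(\theta_{k-1})=H\Delta_{k-1}+r_k$, so that $|r_k|\le\frac12L_H|\Delta_{k-1}|^2$. Put $w_k=1/\eta_k$ and $w_0=0$. The recursion reads $H\Delta_{k-1}=w_k(\Delta_{k-1}-\Delta_k)-\zeta_k-r_k$. Summation by parts gives
$$
\sqrt t\,\bar\Delta_t=-\sum_{k=1}^t\frac{H^{-1}\zeta_k}{\sqrt t}+\frac{H^{-1}R}{\sqrt t},\qquad
R=\sum_{k=1}^t(w_k-w_{k-1})\Delta_{k-1}-w_t\Delta_t-\sum_{k=1}^tr_k .
$$
We have $\mathbb E|\Delta_{k-1}|\le\sqrt{B/w_k}$ and $(w_k-w_{k-1})/\sqrt{w_k}\le2(\sqrt{w_k}-\sqrt{w_{k-1}})$. Therefore
$$
\mathbb E|R|\le3\sqrt{Bw_t}+\frac{L_HB}{2}\sum_{k=1}^t\eta_k .
$$
Dropping $R$ changes the expectation of $h$ by at most $M_1(h)\,\mathbb E|R|/(\mu\sqrt t)$, which gives the second term. The first term follows from (2) and (5) with $X_k=-H^{-1}\zeta_k/\sqrt t$, for which $P_k=\frac{t-k+1}{t}\Gamma$. ∎

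## References

1. A. Anastasiou, K. Balasubramanian and M. A. Erdogdu, *Normal approximation for stochastic gradient descent via non-asymptotic rates of martingale CLT*, COLT 2019. Numbering refers to the arXiv version of April 2019.
2. F. Bach and E. Moulines, *Non-asymptotic analysis of stochastic approximation algorithms for machine learning*, NIPS 2011.
3. A. Belloni and R. I. Oliveira, *A high dimensional central limit theorem for martingales, with applications to context tree models*, arXiv:1809.02741.
4. E. Bolthausen, *Exact convergence rates in some martingale central limit theorems*, Ann. Probab. 10 (1982), 672–688.
5. J. Dedecker, F. Merlevède and E. Rio, *Rates of convergence in the central limit theorem for martingales in the non stationary setting*, arXiv:2101.06956.
6. X. Fang, Y. Koike and Z.-Y. Su, *Martingale central limit theorems in $p$-Wasserstein distance*, arXiv:2609.11557.
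7. X. Guo, *On the rate of convergence of the martingale central limit theorem in Wasserstein distances*, arXiv:2407.16980.
8. J. W. Lindeberg, *Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung*, Math. Z. 15 (1922), 211–225.
9. B. T. Polyak and A. B. Juditsky, *Acceleration of stochastic approximation by averaging*, SIAM J. Control Optim. 30 (1992), 838–855.
10. A. Röllin, *On quantitative bounds in the mean martingale central limit theorem*, Statist. Probab. Lett. 138 (2018), 171–176.
11. A. Rubtsov, S. Samsonov, V. Ulyanov and A. Naumov, *Gaussian approximation for asynchronous Q-learning*, arXiv:2604.07323.
12. R. Srikant, *Rates of convergence in the central limit theorem for Markov chains, with an application to TD learning*, arXiv:2401.15719.
13. W. Wu, Y. Wei and A. Rinaldo, *Uncertainty quantification for Markov chain induced martingales with application to temporal difference learning*, arXiv:2502.13822.
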